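\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\He}{\operatorname{He}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Real eigenvalues of elliptic matrices via Gauss quadrature]{Real eigenvalues of elliptic random matrices via Gauss quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Byun, Molag and Simm on the number of real eigenvalues of a real elliptic Ginibre matrix of even size $N$. Half of this number is distributed as a sum of independent Bernoulli variables. A Fourier transform identifies their parameters as the eigenvalues of multiplication by $e^{-y^2}$ on a space of polynomials, and Gauss quadrature bounds these eigenvalues in terms of the zeros of one Hermite polynomial. The large deviation asymptotics and the central limit theorem follow, at strong and weak non-Hermiticity together. The argument also removes a logarithm from the admissible number of real eigenvalues, and shows that the known upper bound at weak non-Hermiticity is an equality.
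\end{abstract}

\maketitle

\section{Introduction and Main results}

Of the three Gaussian ensembles of non-Hermitian matrices introduced by Ginibre \cite{Gi}, only the real one (GinOE) has real eigenvalues with positive probability. It shares this feature with its elliptic deformation (eGinOE) \cite{SCSS}, the ensemble of real $N\times N$ matrices $X$ with density proportional to
\begin{equation}\label{density}
\exp\Big(-\frac{1}{2(1-\tau^2)}\Tr(XX^T-\tau X^2)\Big),\qquad -1<\tau<1.
\end{equation}
The value $\tau=0$ gives the GinOE, and the GOE appears as $\tau\uparrow1$. We write $\cN_N^{(\tau)}$ for the number of real eigenvalues of $X$, which is unaffected by rescaling $X$, and put
\[
p_{N,k}^{(\tau)}:=\mathbb P(\cN_N^{(\tau)}=k).
\]
Throughout, $N=2n$ is even. We consider two regimes as $N\to\infty$:
\begin{itemize}
\item[(S)] \emph{strong non-Hermiticity}, where $\tau\in(-1,1)$ is fixed;
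\item[(W)] \emph{weak non-Hermiticity} \cite{FKS}, where $\tau=1-\alpha^2/N$ with $\alpha\in(0,\infty)$ fixed.
\end{itemize}

Byun, Molag and Simm \cite{BMS} determined the fluctuations of $\cN_N^{(\tau)}$ in both regimes and studied the probability that it is very small. The purpose of this note is to give an elementary proof of their results. The four theorems below contain \cite[Theorems 1.1--1.3 and 1.5, Corollary 1.7]{BMS}, and we indicate after each statement what has been added.

\subsection{Main result for fluctuations}

The mean of $\cN_N^{(\tau)}$ has order $\sqrt N$ in regime (S) \cite{EKS,FN}. In regime (W) it is asymptotic to $c(\alpha)N$ \cite{BKLL}, where
\begin{equation}\label{c}
c(\alpha):=e^{-\alpha^2/2}\Big[I_0\Big(\frac{\alpha^2}2\Big)+I_1\Big(\frac{\alpha^2}2\Big)\Big]=\frac4\pi\int_0^1e^{-\alpha^2s^2}\sqrt{1-s^2}\,ds.
\end{equation}
For the second equality, substitute $s=\sin(\theta/2)$ and use the representation $I_k(x)=\frac1\pi\int_0^\pi e^{x\cos\theta}\cos(k\theta)\,d\theta$ of the modified Bessel functions.

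\begin{thm}[\textbf{Central limit theorem}]\label{thm:CLT}
As $N\to\infty$, in distribution,
\[
\frac{\cN_N^{(\tau)}-\E\cN_N^{(\tau)}}{\sqrt{\E\cN_N^{(\tau)}}}\to \mathrm N(0,\sigma^2),\qquad
\sigma^2=\begin{cases}2-\sqrt2&\textup{in regime (S)},\\[2pt] 2-2\,c(\sqrt2\alpha)/c(\alpha)&\textup{in regime (W)}.\end{cases}
\]
\end{thm}

This is the theorem of \cite{BMS} unchanged. The case $\tau=0$ goes back to \cite{Simm}, and Forrester \cite{Fo24} has refined it to a local limit theorem.

\subsection{Main results on large deviations}

The probability that a GinOE matrix has few real eigenvalues was found by Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski \cite{KPTTZ}. Its elliptic analogue is as follows, where $\zeta$ denotes the Riemann zeta function.

\begin{thm}[\textbf{Few real eigenvalues at strong non-Hermiticity}]\label{thm:strong}
In regime \textup{(S)}, for any even integers $k_N\ge0$ with $k_N=o(\sqrt N)$,
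\[
\lim_{N\to\infty}\frac1{\sqrt N}\log p_{N,k_N}^{(\tau)}=-\sqrt{\frac{1+\tau}{1-\tau}}\,\frac{\zeta(3/2)}{\sqrt{2\pi}}.
\]
\end{thm}

In \cite{KPTTZ,BMS} it is assumed that $k_N=o(\sqrt N/\log N)$.

\begin{thm}[\textbf{Few real eigenvalues at weak non-Hermiticity}]\label{thm:weak}
In regime \textup{(W)}, for any even integers $k_N\ge0$ with $k_N=o(N)$,
\[
\lim_{N\to\infty}\frac1N\log p_{N,k_N}^{(\tau)}=\frac2\pi\int_0^1\log\big(1-e^{-\alpha^2s^2}\big)\sqrt{1-s^2}\,ds=-\sum_{m=1}^\infty\frac{c(\sqrt m\,\alpha)}{2m}.
\]
\end{thm}

Here \cite{BMS} proves the upper bound for $k_N=o(N/\log N)$ and conjectures equality. Byun, Jalowy, Lee and Schehr \cite{BJLS} have since found the rate functions for $k_N$ proportional to $\sqrt N$ in regime (S) and to $N$ in regime (W). They record the equality in Theorem~\ref{thm:weak} as a conjecture, which their formulas support.

\subsection{Further results}

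Both large deviation results come from the generating function
\[
g_N(z):=\sum_{k=0}^np_{N,2k}^{(\tau)}z^k.
\]
We recall that for $w\le1$ the polylogarithm of order $3/2$ is given by
\begin{equation}\label{Li}
\Li_{3/2}(w)=-\frac2{\sqrt\pi}\int_0^\infty\log(1-we^{-y^2})\,dy.
\end{equation}
Expanding the logarithm gives $\sum_{m\ge1}w^m/m^{3/2}$ for $|w|\le1$. In particular, $\Li_{3/2}(1)=\zeta(3/2)$.

\begin{thm}[\textbf{Limit of the generating function}]\label{thm:gen}
Uniformly for $z$ in bounded subsets of $[0,\infty)$,
\begin{align*}
\frac{\log g_N(z)}{\sqrt N}&\to-\sqrt{\frac{1+\tau}{1-\tau}}\,\frac{\Li_{3/2}(1-z)}{\sqrt{2\pi}}&&\textup{in regime (S)},\\
\frac{\log g_N(z)}{N}&\to\frac2\pi\int_0^1\log\big(1+(z-1)e^{-\alpha^2s^2}\big)\sqrt{1-s^2}\,ds&&\textup{in regime (W)}.
\end{align*}
\end{thm}

The first limit is obtained in \cite{BMS} for $z\in[0,2]$, with uniformity on compact subsets of $(0,2)$. Both limit functions appear in \cite{BJLS}.

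The proofs in \cite{KPTTZ,BMS} use skew-orthogonal polynomials to write $g_N(z)=\det(I+(z-1)M)$, and then expand the logarithm in the traces $\Tr M^m$. This calls for the limit of each trace, a bound that is uniform in $m$, and a bound on the largest eigenvalue of $M$. In \cite{BMS} these come from contour integrals, asymptotics of Hermite kernels and combinatorial identities, with separate arguments for the two regimes. We locate the eigenvalues of $M$ directly, and so need none of these steps. Our only input from random matrix theory is the finite-$N$ formula \eqref{FN} of Forrester and Nagao, on which \cite{BMS} also rests.

Several of the ideas have precedents. The Bernoulli decomposition of $\cN_N^{(\tau)}$, and the integration by parts in \eqref{real} below, are used by Forrester \cite{Fo24}. He has also treated the real spherical ensemble, whose Bernoulli parameters are explicit \cite{Fo25}. Comparing a truncated multiplication operator with the values of its symbol at quadrature nodes, and approximating the symbol by a rational function, are classical devices in the theory of Toeplitz forms, see \cite{GS}. The contribution here is the Fourier evaluation that exhibits $M$ as such an operator at finite $N$, together with the bounds of Lemma~\ref{lem:compare}.

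Section~\ref{sec:main} states three key ingredients and deduces the theorems from them. The first two hold for finite $N$ and are proved in Section~\ref{sec:finite}. The third is proved in Section~\ref{sec:asymp}.

\section{Proofs of main results}\label{sec:main}

The argument has three steps.
\begin{enumerate}
\item[(i)] We factorise $g_N$ in terms of the eigenvalues $\lambda_j$ of an explicit quadratic form (Proposition~\ref{prop:product}).
\item[(ii)] We bound each $\lambda_j$ from both sides by means of Hermite zeros (Lemma~\ref{lem:compare}).
\item[(iii)] We count these zeros and obtain the limiting distribution of the $\lambda_j$ (Proposition~\ref{prop:limit}).
\end{enumerate}

\subsection{Key ingredients}

Let $\mu$ be the centred Gaussian law on $\R$ with variance
\[
t:=\frac{1-\tau}{2(1+\tau)},
\]
and put $d\nu(y):=e^{-y^2}d\mu(y)$. Let $\mathcal P$ be the $n$-dimensional space of real even polynomials of degree less than $N$, with the inner product of $L^2(\mu)$. We denote by
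\[
1>\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n>0
\]
the eigenvalues of the quadratic form $p\mapsto\int p^2\,d\nu$ on $\mathcal P$.

\begin{prop}[\textbf{Product formula}]\label{prop:product}
For every $\tau\in(-1,1)$,
\begin{equation}\label{product}
g_N(z)=\prod_{j=1}^n\big(1+(z-1)\lambda_j\big).
\end{equation}
Equivalently, $\cN_N^{(\tau)}/2$ has the law of a sum of independent Bernoulli variables with means $\lambda_1,\dots,\lambda_n$.
\end{prop}

Let $\He_N(x)=e^{x^2/2}\frac{d^N}{dx^N}e^{-x^2/2}$ be the Hermite polynomial, and let $y_1<\dots<y_n$ be the positive zeros of $\He_N(y/\sqrt t)$. The next lemma is the heart of the proof.

\begin{lem}[\textbf{Comparison with Hermite zeros}]\label{lem:compare}
We have
\begin{alignat}{2}
e^{-y_j^2}\le\lambda_j&\le e^{-y_j^2/(1+2t)},&\qquad&1\le j\le n,\label{two-sided}\\
\lambda_{j+m}&\le\big(1+y_j^2/m\big)^{-m},&&j,m\ge1,\quad j+m\le n.\label{shifted}
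\end{alignat}
\end{lem}

To treat both regimes at once, we set
\[
L:=\sqrt{\frac{N+1/2}{t}},\qquad
\omega(y):=\begin{cases}1&\text{in regime (S)},\\ \sqrt{(1-y^2/\alpha^2)_+}&\text{in regime (W)}.\end{cases}
\]
Note that
\begin{equation}\label{L}
L\sim\sqrt{\frac{1+\tau}{1-\tau}}\sqrt{2N}\quad\text{in regime (S)},\qquad L\sim\frac{2N}\alpha\quad\text{in regime (W)}.
\end{equation}

\begin{prop}[\textbf{Limiting distribution of the $\lambda_j$}]\label{prop:limit}
The following hold in both regimes.
\begin{enumerate}
\item[(i)] Let $\Lambda_N(y):=\#\{j:\lambda_j>e^{-y^2}\}$. For every $y>0$,
\[
\frac{\Lambda_N(y)}L\to\Theta(y):=\frac1\pi\int_0^y\omega(s)\,ds.
\]
\item[(ii)] There is a sequence $\varepsilon_N\to0$ such that
\[
\bigg|\frac1L\sum_{j=1}^n\phi(\lambda_j)-\frac1\pi\int_0^\infty\phi(e^{-y^2})\,\omega(y)\,dy\bigg|\le\varepsilon_N\|\phi\|
\]
for every $\phi\in C^1([0,1))$ with $\phi(0)=0$ and
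\[
\|\phi\|:=\sup_{0\le\lambda<1}(1-\lambda)|\phi'(\lambda)|<\infty.
\]
\end{enumerate}
\end{prop}

Part (ii) allows the singular function $\phi(\lambda)=\log(1-\lambda)$, which is the one that gives $p_{N,0}^{(\tau)}$.

\subsection{Proofs of Theorems \ref{thm:CLT}--\ref{thm:gen}}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Put $J_m:=\frac1\pi\int_0^\infty e^{-my^2}\omega(y)\,dy$. By Propositions~\ref{prop:product} and~\ref{prop:limit}~(ii),
\[
\E\cN_N^{(\tau)}=2\sum_j\lambda_j\sim2J_1L,\qquad\Var\cN_N^{(\tau)}=4\sum_j(\lambda_j-\lambda_j^2)\sim4(J_1-J_2)L.
\]
The Bernoulli summands are bounded and the variance diverges, so Lindeberg's theorem gives the normal limit, with $\sigma^2=2-2J_2/J_1$. Finally, $J_m=1/(2\sqrt{\pi m})$ in regime (S), and $J_m=\alpha\,c(\sqrt m\,\alpha)/4$ in regime (W) by \eqref{c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
For $z\ge0$, the function $\phi(\lambda)=\log(1+(z-1)\lambda)$ has $\|\phi\|\le|z-1|$. Hence Propositions~\ref{prop:product} and~\ref{prop:limit}~(ii) give
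\begin{equation}\label{Psi}
\frac{\log g_N(z)}L\to\Psi(z):=\frac1\pi\int_0^\infty\log\big(1+(z-1)e^{-y^2}\big)\,\omega(y)\,dy,
\end{equation}
uniformly for bounded $z\ge0$. Now insert \eqref{L}. Use \eqref{Li} in regime (S), and substitute $y=\alpha s$ in regime (W).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:strong} and \ref{thm:weak}]
Write $k_N=2k$, so that $k=o(L)$ in either regime. By Proposition~\ref{prop:limit}~(i) with $y=\sqrt{\log2}$, for large $N$ we have $\lambda_j>1/2$ for all $j\le k$. Therefore, for any $z\in(0,1)$,
\[
g_N(0)=\prod_{j=1}^n(1-\lambda_j)\le\prod_{j\le k}\lambda_j\prod_{j>k}(1-\lambda_j)\le p_{N,2k}^{(\tau)}\le z^{-k}g_N(z).
\]
By \eqref{Psi}, every limit point of $L^{-1}\log p_{N,2k}^{(\tau)}$ lies in $[\Psi(0),\Psi(z)]$. By dominated convergence, $\Psi(z)\to\Psi(0)$ as $z\downarrow0$. The required limits are thus the values at $z=0$ of those in Theorem~\ref{thm:gen}. The series in Theorem~\ref{thm:weak} follows by expanding the logarithm and using \eqref{c}.
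\end{proof}

\section{Analysis of the generating function}\label{sec:finite}

\subsection{Proof of Proposition~\ref{prop:product}}

Let $V_+$ and $V_-$ be the spaces of functions $f(w)e^{-w^2/2}$, where $f$ is a real polynomial of degree less than $N$ that is even or odd, respectively. Both have dimension $n$. Put $\kappa:=\sqrt{(1-\tau)/2}$ and define
\begin{align*}
\langle F,G\rangle_\R&:=\int_\R\int_\R F(u)G(u')\sgn(u'-u)\,du\,du',\\
\langle F,G\rangle_\C&:=2i\int_0^\infty\erfc(v/\kappa)\int_\R\big[F(w)G(\bar w)-G(w)F(\bar w)\big]\,du\,dv,
\end{align*}
where $w=u+iv$. Forrester and Nagao \cite[Proposition 1 and Eq.~(3.8), with $b=1$]{FN} showed that, for $0<\tau<1$,
\begin{equation}\label{FN}
g_N(z)=C\det\big[z\langle F_j,G_k\rangle_\R+\langle F_j,G_k\rangle_\C\big]_{j,k=1}^n,
\end{equation}
where $C$ does not depend on $z$. This is the Pfaffian integration formula of \cite{Sin} applied to the eigenvalue density of \cite{LS,Ed}. It is stated in \cite{FN} for $F_j=w^{2j-2}e^{-w^2/2}$ and $G_k=w^{2k-1}e^{-w^2/2}$. By bilinearity it holds for any bases $(F_j)$ of $V_+$ and $(G_k)$ of $V_-$, with a different $C$.

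\begin{proof}[Proof of Proposition~\ref{prop:product}]
Assume first that $0<\tau<1$. The map $H\mapsto-H'$ from $V_+$ to $V_-$ is injective, hence bijective. The Fourier transform $\hat F(\xi)=(2\pi)^{-1/2}\int F(u)e^{-i\xi u}\,du$ maps $V_+$ onto itself, since $V_+$ is spanned by even Hermite functions. We evaluate both skew products on the pair $F,-H'$, where $F,H\in V_+$.

Integrating in $u'$ and applying Plancherel's theorem, we find
\begin{equation}\label{real}
\langle F,-H'\rangle_\R=2\int_\R FH\,du=2\int_\R\hat F\hat H\,d\xi.
\end{equation}
Next, the functions $u\mapsto F(u+iv)$ and $u\mapsto H'(u+iv)$ have Fourier transforms $e^{-\xi v}\hat F(\xi)$ and $i\xi e^{-\xi v}\hat H(\xi)$. Since $\hat F$ and $\hat H$ are real and even, Plancherel's theorem gives
\[
-\int_\R F(w)H'(\bar w)\,du=i\int_\R\xi e^{-2\xi v}\hat F\hat H\,d\xi=-i\int_\R\xi\sinh(2\xi v)\hat F\hat H\,d\xi.
\]
The term subtracted in $\langle F,-H'\rangle_\C$ is the complex conjugate of this one. Moreover, an integration by parts shows that
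\[
\int_0^\infty2\xi\sinh(2\xi v)\erfc(v/\kappa)\,dv=\frac2{\kappa\sqrt\pi}\int_0^\infty\big(\cosh(2\xi v)-1\big)e^{-v^2/\kappa^2}dv=e^{\kappa^2\xi^2}-1.
\]
The integrand on the left is non-negative, $\kappa<1$, and $\hat F\hat H$ is a polynomial times $e^{-\xi^2}$. So Fubini's theorem applies, and
\begin{equation}\label{complex}
\langle F,-H'\rangle_\C=2\int_\R\big(e^{\kappa^2\xi^2}-1\big)\hat F\hat H\,d\xi.
\end{equation}

Now let $p_1,\dots,p_n$ be an orthonormal basis of $\mathcal P$ with $\int p_jp_k\,d\nu=\lambda_j\delta_{jk}$. In \eqref{FN}, choose $\hat F_j(\xi)=p_j(\kappa\xi)e^{-\xi^2/2}$ and $G_k=-F_k'$. Use \eqref{real} and \eqref{complex}, substitute $y=\kappa\xi$, and note that $\kappa^{-2}-1=1/(2t)$. The $(j,k)$ entry of the determinant becomes
\[
\frac2\kappa\int_\R p_jp_k\big(1+(z-1)e^{-y^2}\big)e^{-y^2/(2t)}\,dy=\frac{2\sqrt{2\pi t}}{\kappa}\big(1+(z-1)\lambda_j\big)\delta_{jk}.
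\]
Since $g_N(1)=1$, this proves \eqref{product} for $0<\tau<1$.

Both sides of \eqref{product} are real-analytic in $\tau\in(-1,1)$, so the identity holds on the whole interval. Indeed, $p_{N,2k}^{(\tau)}$ is a ratio of integrals of \eqref{density} over sets that do not depend on $\tau$. The right-hand side equals
\[
\det\Big[\int y^{2j+2k}\big(1+(z-1)e^{-y^2}\big)\,d\mu\Big]_{j,k=0}^{n-1}\Big/\det\Big[\int y^{2j+2k}\,d\mu\Big]_{j,k=0}^{n-1},
\]
which is analytic in $t>0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compare}}

The points $\pm y_i$ are the zeros of the $N$-th orthogonal polynomial of $\mu$. By Gauss quadrature \cite[Section 3.4]{Sz}, there are weights $w_i>0$ such that
\begin{equation}\label{gauss}
\int q\,d\mu=\sum_{i=1}^nw_i\,q(y_i)\qquad\text{for all even polynomials $q$ with $\deg q<2N$}.
\end{equation}
This applies to $p^2$ and $y^2p^2$ for every $p\in\mathcal P$. The measure $\nu$ is a multiple of the centred Gaussian law with variance $t/(1+2t)$. Hence the same formula holds for $\nu$, with nodes $\tilde y_i:=y_i/\sqrt{1+2t}$ and other positive weights.

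\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Each of the three bounds follows from the min-max principle for the quotient $\int p^2d\nu\big/\int p^2d\mu$ on $\mathcal P$.

\emph{Lower bound in \eqref{two-sided}.} The $p\in\mathcal P$ vanishing at $y_{j+1},\dots,y_n$ form a subspace of dimension at least $j$. For such a $p$ with $\int p^2d\mu=1$, formula \eqref{gauss} gives $\int y^2p^2d\mu\le y_j^2$. By Jensen's inequality for the probability measure $p^2d\mu$,
\[
\int p^2d\nu=\int e^{-y^2}p^2d\mu\ge e^{-y_j^2}.
\]

\emph{Upper bound in \eqref{two-sided}.} We exchange the roles of $\mu$ and $\nu$. The $p\in\mathcal P$ vanishing at $\tilde y_1,\dots,\tilde y_{j-1}$ form a subspace of codimension at most $j-1$. For such a $p$ with $\int p^2d\nu=1$, quadrature gives $\int y^2p^2d\nu\ge\tilde y_j^2$. By Jensen's inequality,
\[
\int p^2d\mu=\int e^{y^2}p^2d\nu\ge e^{\tilde y_j^2}.
\]

\emph{The bound \eqref{shifted}.} Let $r(y):=(1+y^2/m)^m\le e^{y^2}$, a polynomial of degree $m$ in $y^2$. The $p\in\mathcal P$ that are divisible by $r$ and vanish at $y_1,\dots,y_{j-1}$ form a subspace of codimension at most $j+m-1$. For such a $p$, the function $p^2/r$ is an even polynomial of degree less than $2N$. As $r$ increases on $[0,\infty)$, formula \eqref{gauss} gives
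\[
\int p^2d\nu\le\int\frac{p^2}r\,d\mu=\sum_{i\ge j}w_i\frac{p(y_i)^2}{r(y_i)}\le\frac1{r(y_j)}\int p^2d\mu.\qedhere
\]
\end{proof}

\section{Asymptotic analysis at strong and weak non-Hermiticity}\label{sec:asymp}

We need only the following classical facts about the zeros of Hermite polynomials, cf.\ \cite[Chapter VI]{Sz}. We include the short proof.

\begin{lem}\label{lem:zeros}
Let $Z_N(y):=\#\{j:y_j<y\}$. In both regimes, for every $y>0$,
\[
Z_N(y)\le\frac{2Ly}\pi\qquad\text{and}\qquad\frac{Z_N(y)}L\to\Theta(y).
\]
\end{lem}

\begin{proof}
The Hermite function $\psi(x)=\He_N(x)e^{-x^2/4}$ satisfies $\psi''+(N+\frac12-\frac{x^2}4)\psi=0$. Hence $u(y):=\psi(y/\sqrt t)$, whose zeros are the $\pm y_j$, satisfies
\[
u''+L^2\big(1-y^2/R^2\big)u=0,\qquad R:=2tL.
\]
By Sturm's comparison theorem, consecutive zeros of $u$ are at least $\pi/L$ apart. This includes the pair $\pm y_1$, so $y_j\ge(j-\frac12)\pi/L\ge j\pi/(2L)$, which is the first claim.

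Put $\omega_N(y):=\sqrt{(1-y^2/R^2)_+}$. We have $R\to\infty$ in regime (S) and $R\to\alpha$ in regime (W), so $\omega_N\to\omega$ pointwise. Since $\omega_N$ is non-increasing on $[0,\infty)$, Sturm's theorem also gives, for $0\le a<b$,
\[
\frac L\pi(b-a)\,\omega_N(b)-1\le Z_N(b)-Z_N(a)\le\frac L\pi(b-a)\,\omega_N(a)+1.
\]
Sum this over a fixed partition of $[0,y]$, divide by $L$, and let $N\to\infty$. The two bounds tend to the lower and upper Riemann sums for $\Theta(y)$. Refining the partition proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
(i) The lower bound in \eqref{two-sided} and the bound \eqref{shifted} give, for every $m\ge1$,
\[
Z_N(y)\le\Lambda_N(y)\le m+Z_N\Big(\sqrt{m(e^{y^2/m}-1)}\Big).
\]
Divide by $L$ and let $N\to\infty$, using Lemma~\ref{lem:zeros}. Then let $m\to\infty$. Since $m(e^{y^2/m}-1)\to y^2$ and $\Theta$ is continuous, the claim follows.

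(ii) For $0<\lambda<1$ we have
\[
\phi(\lambda)=\int_0^\infty\mathbf 1\{\lambda>e^{-y^2}\}\,\phi'(e^{-y^2})\,2ye^{-y^2}dy.
\]
Insert this in the sum and in the integral of the statement. By Fubini's theorem, their difference equals
\[
\int_0^\infty\Big(\frac{\Lambda_N(y)}L-\Theta(y)\Big)\phi'(e^{-y^2})\,2ye^{-y^2}dy.
\]
Its modulus is at most $\varepsilon_N\|\phi\|$, where
\[
\varepsilon_N:=\int_0^\infty\Big|\frac{\Lambda_N(y)}L-\Theta(y)\Big|\,\frac{2y}{e^{y^2}-1}\,dy.
\]
The upper bound in \eqref{two-sided} and Lemma~\ref{lem:zeros} give
\[
\Lambda_N(y)\le Z_N\big(\sqrt{1+2t}\,y\big)\le\frac2\pi\sqrt{1+2t}\,Ly.
\]
Also $\Theta(y)\le y/\pi$, and $t$ is bounded in both regimes. So the integrand in $\varepsilon_N$ is at most a constant times the integrable function $y^2/(e^{y^2}-1)$. This justifies the use of Fubini's theorem, and $\varepsilon_N\to0$ by (i) and dominated convergence.
\end{proof}

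\end{document}
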